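\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathscr{P}}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title{The large sieve for additively structured residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\{1,\dots,X\}$ lie, modulo each odd prime $p\leq X^{1/2}$, in a set of $\frac12(p+1)$ classes with at least $(\frac1{16}+\delta)p^3$ additive quadruples. Green and Harper proved that $|A|\ll X^{1/2-c\delta^2}$. We raise the saving in the exponent to $\min(\frac18,\frac58\sqrt{2\delta})$, and to a quantity asymptotic to $2\sqrt{2\delta}$ as $\delta\to0$. We also show that one Fourier coefficient of size $\eps$ modulo each prime gives a saving of $c/\log^{C}(3/\eps)$, whether or not any classes are omitted. This applies to sieving by progressions of length $(1-\eps)p$, where the known saving was exponentially small in $1/\eps$. We do not obtain savings independent of $\delta$ or $\eps$.
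\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textsc{Notation.} Put $[X]:=\{1,\dots,X\}$ and $e(\theta):=e^{2\pi i\theta}$. If $S$ is a finite subset of an abelian group, then $jS$ is its $j$-fold sumset and $E(S)$ is the number of solutions of $s_1+s_2=s_3+s_4$ in $S$. The integer $X$ tends to infinity, and a quantity is \emph{fixed} if it does not depend on $X$. Implied constants and rates of convergence may depend on fixed quantities, unless they are called absolute.

A set $A\subset[X]$ meeting at most $\frac12(p+1)$ classes modulo each prime $p\leq X^{1/2}$ has $O(X^{1/2})$ elements. The squares attain this bound, and sets attaining it are expected to be quadratic in nature \cite{hv}. Green and Harper \cite[Theorem 1.1]{gh} showed that if the permitted classes have at least $(\frac1{16}+\delta)p^3$ additive quadruples, then $|A|\ll X^{1/2-c\delta^2}$ for an unspecified absolute $c>0$. They suggested, without proof, that a saving $c\sqrt\delta$ should be within reach \cite[\S3]{gh}. Our main result confirms this, with explicit exponents for every $\delta$.

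\begin{theorem}\label{main}
Fix $\delta>0$ and let $A\subset[X]$. Suppose that, for every odd prime $p\leq X^{1/2}$, the reduction of $A$ modulo $p$ lies in a set $S_p$ with $|S_p|=\frac12(p+1)$ and $E(S_p)\geq(\frac1{16}+\delta)p^3$. Then $|A|\leq X^{1/2-c(\delta)+o(1)}$, where one may take either of
\begin{enumerate}
\item $c(\delta)=\min\big(\frac18,\frac58\sqrt{2\delta}\big)$;
\item $c(\delta)=2\sqrt{2\delta}-14\delta^{3/4}$.
\end{enumerate}
\end{theorem}

Thus $|A|\leq X^{3/8+o(1)}$ once $\delta\geq\frac1{50}$. Arithmetic progressions, for which $\delta=\frac1{48}$, are included.

The method works at other densities. For $0<\alpha<1$ define
\[ \beta(\alpha):=\frac12-\max_{m\in\mathbb{N}}\frac{1-2\alpha^m}{2m}. \]
Then $0<\beta(\alpha)<\frac12$, $\beta(\frac12)=\frac38$ and $\beta(\alpha)\leq\frac14+\frac12\alpha^2$.

\begin{theorem}\label{general}
Fix $0<\alpha<1$ and $\delta>0$, and let $A\subset[X]$. Suppose that, for every odd prime $p\leq X^{1/2}$, the reduction of $A$ modulo $p$ lies in a set $S_p$ with $|S_p|\leq\alpha p+1$ and $E(S_p)\geq(\alpha^4+\delta)p^3$. Then
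\[ |A|\leq X^{\max(\beta(\alpha),\,\alpha-\sqrt{\delta/2})+o(1)}. \]
\end{theorem}

For every $\alpha>1-1/\sqrt2=0.292\ldots$ and every $\delta>0$, this is smaller by a power of $X$ than the bound $X^{\alpha+o(1)}$ from Gallagher's larger sieve \cite{gallagher}.

When $S_p$ is a progression of length $(1-\eps)p$, Green and Harper \cite[Theorem 1.3]{gh} again obtained a power saving. Their proof gives a saving $K^{-1/\eps}$, with $K$ a large absolute constant. We improve this by two exponentials.

\begin{theorem}\label{prog}
Fix $0<\eps<1$ and let $A\subset[X]$. Suppose that, for every odd prime $p\leq X^{1/2}$, the reduction of $A$ modulo $p$ lies in an arithmetic progression with at most $(1-\eps)p+1$ terms. Then
\begin{enumerate}
\item $|A|\leq X^{\beta(1-\eps)+o(1)}$;
\item $|A|\ll X^{1/2-c/\log^{C}(3/\eps)}$, where $c,C>0$ are absolute.
\end{enumerate}
\end{theorem}

The second part follows from a statement in which no residue class need be omitted.

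\begin{theorem}\label{onecoeff}
There are absolute constants $c,C>0$ with the following property. Fix $0<\eps<1$ and let $A\subset[X]$. Suppose that for every prime $p\in[X^{1/9},X^{1/8}]$ there is an integer $a_p$, not divisible by $p$, with $|\sum_{x\in A}e(a_px/p)|\geq\eps|A|$. Then $|A|\ll X^{1/2-c/\log^{C}(3/\eps)}$.
\end{theorem}

One would most like to replace the conclusion of Theorem \ref{main} by $|A|\leq X^{1/4+o(1)}$, which would be best possible for small $\delta$. We have not proved this, nor any saving independent of $\delta$. The remarks at the end of \S\ref{sec-energy} describe what stands in the way. In particular, the constant $2\sqrt2$ is the limit of our argument.

\vspace{11pt}
We know of no earlier improvement of the exponent in \cite[Theorem 1.1]{gh}. Shao \cite{shao} obtained small power savings for residue sets resembling progressions, in work on the ternary inverse Goldbach problem. Croot, Mao and Yip \cite{cmy} proved inverse theorems for structured residue sets of size $p^\theta$ with $\theta<1$. Hanson \cite{hanson} and Croot, Mao, Pohoata and Yip \cite{cmpy} found some quadratic structure without additive hypotheses, in sets of size $X^{1/2-o(1)}$. The recent preprint \cite{openai} on Ostmann's conjecture also concerns sets of that size.

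Our overall plan comes from \cite{gh}: the large sieve turns local additive structure into global structure, and the larger sieve is then applied to intersections of copies of $A$. In \S\ref{sec-power} we use products of primes in the large sieve, as in \cite{shao}, and we intersect randomly \emph{dilated} copies of $A$. The dilations make the local conditions independent, so that the gain in the larger sieve is raised to an exact power. In \S\ref{sec-energy} we combine this with the observation that a measure on $S_p$ with no large Fourier coefficient must be far from uniform on $S_p$. In \S\ref{sec-amplify} we show how to enlarge Fourier coefficients by discarding most of the primes.

\section{The two sieves and other tools}

For a finite nonempty set $A\subset\Z$, let $\mu_A$ be the uniform probability measure on $A$ and $\E_A$ the corresponding average. For a finitely supported function $\nu$ on $\Z$ we put $\hat\nu(\theta):=\sum_x\nu(x)e(x\theta)$ and use counting norms. On $\Z/p\Z$ we use the uniform probability measure for averages and norms, we put $\hat f(r):=\E_xf(x)e(-rx/p)$, and we use counting norms for $\hat f$. The density of $A$ modulo $p$ is
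\[ \mu_{A,p}(r):=\frac p{|A|}\,\#\{x\in A:x\equiv r\ (\mathrm{mod}\ p)\}. \]
Primes are counted with the weight $\omega(p):=\log p/(p\log X)$. By Mertens' estimate, $\sum_{p\leq X^u}\omega(p)=u+o(1)$ for fixed $u>0$. In particular a bounded set of primes has weight $o(1)$ and may always be ignored.

\textsc{The larger sieve.} We need the inequality behind Gallagher's sieve \cite{gallagher}.

\begin{lemma}\label{larger}
If $A$ lies in an interval of length $O(X)$, then
\[ \sum_{p\leq Q}\omega(p)\|\mu_{A,p}\|_2^2\leq1+O\Big(\frac{1+Q/|A|}{\log X}\Big). \]
\end{lemma}
\begin{proof}
The left side, multiplied by $\log X$, is the average over $x,x'\in A$ of the sum of $\log p$ over primes $p\leq Q$ dividing $x-x'$. That sum is at most $\log X+O(1)$ if $x\neq x'$, and is $O(Q)$ if $x=x'$.
\end{proof}

\textsc{The large sieve.} If $\nu$ is supported on $N$ consecutive integers, and $\Theta\subset\mathbb{Q}/\Z$ consists of fractions with denominators at most $Q$, then \cite{mv}
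\begin{equation}\label{large}
\sum_{\theta\in\Theta}|\hat\nu(\theta)|^2\leq(N+Q^2)\|\nu\|_2^2.
\end{equation}
A standard consequence is that $|A|\leq X^{1/2+o(1)}$ under the hypotheses of Theorem \ref{general}.

\textsc{Sumsets.} We use two results from \cite[\S\S2.5, 6.5]{tv}. The Balog--Szemer\'edi--Gowers theorem states that a finite set $L\subset\Z$ with $E(L)\geq|L|^3/K$, $K\geq2$, has a subset $H$ with $|H|\geq K^{-O(1)}|L|$ and $|H+H|\leq K^{O(1)}|H|$, the constants being absolute. Pl\"unnecke's inequality states that $|H+H|\leq K|H|$ implies $|jH|\leq K^j|H|$ for all $j\geq1$.

\textsc{Omitted progressions.} The following is a variant of \cite[Lemma 4.1]{gh}.

\begin{lemma}\label{gap}
Let $\mu:\Z/p\Z\to[0,\infty)$ have mean $1$ and vanish on a progression of $2\ell-1$ distinct terms. Then $\max_{r\neq0}|\hat\mu(r)|\geq\ell/p$ and $\sum_{r\neq0}|\hat\mu(r)|^4\geq(\ell/p)^3$.
\end{lemma}
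\begin{proof}
After an affine change of variable, $\mu(x)=0$ for $|x|<\ell$. The kernel $g(x):=p\ell^{-2}\max(\ell-|x|,0)$ satisfies $\hat g(0)=1$, $0\leq\hat g\leq1$ and $\sum_r\hat g(r)=p/\ell$. As $\E\mu g=0$, we have $\sum_{r\neq0}|\hat\mu(r)|\hat g(r)\geq1$. Both claims follow from H\"older's inequality.
\end{proof}

\section{Sieving sets with small sumsets}\label{sec-power}

We first show that correlation with one additive character modulo each of many primes forces a large part of $A$ to have small sumsets of every order. Suppose that for each prime $p$ under consideration we are given a nonzero $\theta_p\in\frac1p\Z/\Z$ and a complex number $c_p$ of modulus $1$. For a probability measure $\pi$ on these primes, write
\[ F_\pi(x):=\sum_p\pi(p)c_pe(x\theta_p). \]

\begin{lemma}\label{sumsets}
Fix $k\geq1$, $\tau>0$ and $u_1,\dots,u_k>\sigma>0$. For each $i$, let $\pi_i$ be a probability measure on the primes in $[X^{u_i-\sigma},X^{u_i+\sigma}]$ with $\pi_i(p)\ll1/p$. Let $A$ be a nonempty set in an interval of length $O(X)$, and suppose that $|F_{\pi_i}(x)|\geq\tau$ for all $x\in A$ and all $i$. Put
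\[ s:=u_1+\dots+u_k,\qquad w:=\max(s,1-s)+3k\sigma. \]
Then there is $A'\subset A$ with $|A'|\geq X^{-o(1)}|A|$ and $|jA'|\leq X^{w+o(1)}$ for every fixed $j$.
\end{lemma}
\begin{proof}
Keeping a quarter of $A$, we may assume that $\prod_iF_{\pi_i}(x)$ lies in one quadrant for all $x\in A$. Choose $p_i$ independently with law $\pi_i$, and put $\theta:=\theta_{p_1}+\dots+\theta_{p_k}$. Then
\[ \E|\hat\mu_A(\theta)|\geq\Big|\E_A\prod_iF_{\pi_i}\Big|\gg1. \]
The denominator of $\theta$ is at most $X^{s+k\sigma}$. Since the primes exceed $k$, the value of $\theta$ determines the multiset $\{p_1,\dots,p_k\}$. Each value therefore has probability $O(X^{-s+k\sigma})$. By H\"older's inequality and \eqref{large}, for every fixed $j$ we have
\begin{equation}\label{conv}
1\ll\E|\hat\mu_A(\theta)|^{2j}\ll X^{-s+k\sigma}(X+X^{2s+2k\sigma})\|\mu_A^{*j}\|_2^2\ll X^w\|\mu_A^{*j}\|_2^2.
\end{equation}

The remainder is the pigeonholing that underlies the asymmetric Balog--Szemer\'edi--Gowers theorem \cite[\S2.6]{tv}. Fix a large integer $I$. We write $\lesssim$ for an inequality valid up to a factor $X^{O(1/I)}$, with an absolute constant, once $X$ is large in terms of $I$. Since $X^{-1}\ll\|\mu_A^{*j}\|_2^2\leq1$, there is $0\leq i<I$ such that $\nu:=\mu_A^{*2^i}$ satisfies
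\[ \|\nu\|_2^2\lesssim\|\nu*\nu\|_2^2=\int_0^1|\hat\nu(\theta)|^4\,d\theta. \]
The nonzero values of $\nu$ fall into $O(\log X)$ dyadic ranges. By the triangle inequality in $L^4$, some level set $L=\{x:b\leq\nu(x)<2b\}$ has $\|\nu\|_2^2\lesssim b^4E(L)$. As $b|L|\leq1$,
\[ b^2|L|\leq\|\nu\|_2^2\lesssim b^4E(L)\leq b^4|L|^3\leq b^2|L|. \]
All of these quantities are thus comparable. It follows that $E(L)\gtrsim|L|^3$ and $b|L|\gtrsim1$, and that $|L|\lesssim\|\nu\|_2^{-2}\lesssim X^w$ by \eqref{conv}.

Take $H\subset L$ with $|H|\gtrsim|L|$ and $|H+H|\lesssim|H|$. Then $\nu(H)\gtrsim1$. Since $\nu$ is an average of translates of $\mu_A$, some set $A'=A\cap(H+x)$ has $|A'|\gtrsim|A|$. Pl\"unnecke's inequality gives $|jA'|\leq X^{w+O(j/I)}$. Now let $I$ tend to infinity sufficiently slowly with $X$.
\end{proof}

For sets with small sumsets, the local gain in Lemma \ref{larger} can be raised to the $m$th power, at the price of a shorter range of primes. This takes the place of the differenced larger sieve of \cite[\S3]{gh}.

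\begin{proposition}\label{power}
Fix an integer $m\geq1$ and reals $\gamma,w,u>0$ with $u<m\gamma-(m-1)w$. Let $A$ lie in an interval of length $O(X)$, and suppose that $|A|\geq X^{\gamma-o(1)}$ and $|jA|\leq X^{w+o(1)}$ for every fixed $j$. For $p\leq X^u$, let $\psi_p:\Z/p\Z\to[0,\infty)$ satisfy $\|\psi_p\|_2\leq1$ and $\|\psi_p\|_\infty=O(1)$. Then
\[ \sum_{p\leq X^u}\omega(p)(\E_A\psi_p)^{2m}\leq1+o(1). \]
\end{proposition}
\begin{proof}
Note that $\gamma\leq w$, and so $u<\gamma$. Fix a large integer $\Lambda$. The implied constants below do not depend on it, although the $o(1)$ terms may. Choose $x_1,\dots,x_m\in A$ and $\lambda_2,\dots,\lambda_m\in[\Lambda]$ independently and uniformly, and put $h_i:=x_i+\lambda_ix_1$ for $2\leq i\leq m$. Given the $\lambda_i$ and the $h_i$, the point $x_1$ is uniformly distributed on
\[ A_*:=\{x\in A:h_i-\lambda_ix\in A\text{ for }2\leq i\leq m\}. \]
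Given only the $\lambda_i$, each possible value of $(h_2,\dots,h_m)$ has probability $|A_*|/|A|^m$, and there are at most $\prod_i|(\lambda_i+1)A|$ such values. Hence
\[ \E|A_*|^{-1}\leq X^{(m-1)w-m\gamma+o(1)}\leq X^{-u}. \]
Applying Lemma \ref{larger} to $A_*$ and averaging, we find that
\begin{equation}\label{fibres}
\sum_{p\leq X^u}\omega(p)\,\E\|\mu_{A_*,p}\|_2^2\leq1+o(1).
\end{equation}

Call $p\leq X^u$ \emph{good} if $p>\Lambda$ and $\|\mu_{A,p}\|_2^2\leq\Lambda^{1/2}$. By Lemma \ref{larger}, the other primes have weight $O(\Lambda^{-1/2})+o(1)$. For a good prime $p$, define a random function on $\Z/p\Z$ by
\[ \Psi(y):=\psi_p(y)\prod_{i=2}^m\psi_p(h_i-\lambda_iy). \]
Then $(\E_A\psi_p)^m=\E\Psi(x_1)=\E\langle\mu_{A_*,p},\Psi\rangle$, and therefore
\begin{equation}\label{cs}
(\E_A\psi_p)^{2m}\leq\E\|\mu_{A_*,p}\|_2^2\cdot\E\|\Psi\|_2^2.
\end{equation}
Put $G(z):=\E_{x\in A}\psi_p(x-z)^2$ and $G_1(z):=\E_{\lambda\in[\Lambda]}G(\lambda z)$. The substitution $y=x_1+z$ shows that
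\[ \E\|\Psi\|_2^2=\E_zG(-z)G_1(z)^{m-1}. \]
By Parseval's identity, $\|\hat G\|_1\leq\|\mu_{A,p}\|_2\|\psi_p^2\|_2\ll\Lambda^{1/4}$. Also $\hat G_1(r)=\E_\lambda\hat G(r/\lambda)$, so $\|\hat G_1\|_1\leq\|\hat G\|_1$. If $r\neq0$ then the residues $r/\lambda$ are distinct, so $|\hat G_1(r)|\leq\|\hat G\|_1/\Lambda$. Consequently
\[ \|G_1-\E G\|_2^2\leq\|\hat G\|_1^2/\Lambda\ll\Lambda^{-1/2}. \]
Since $G$ and $G_1$ are bounded and $\E G\leq1$, we obtain $\E\|\Psi\|_2^2\leq1+O(\Lambda^{-1/4})$. By \eqref{fibres} and \eqref{cs}, the sum in the proposition is at most $1+O(\Lambda^{-1/4})+o(1)$. As $\Lambda$ was arbitrary, we are done.
\end{proof}

\section{Sieving by sets with many additive quadruples}\label{sec-energy}

Here we prove Theorems \ref{main}, \ref{general} and \ref{prog} (i). Say that a set $B$ is \emph{$\tau$-biased} at $p$ if $|\hat\mu_{B,p}(r)|\geq\tau$ for some $r\neq0$. We shall see that every unbiased prime gives a gain in the larger sieve, and that a large sifted set cannot be biased at too many primes.

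Let $\Delta_1$ be the positive solution of $\Delta_1(\alpha+\sqrt{2\Delta_1})=\sqrt{2\delta}$, and put $\Delta:=\max(\sqrt{2\delta},\Delta_1)$.

\begin{lemma}\label{local}
Let $0<\alpha<1$, $\delta>0$ and $0<\Delta'<\Delta$. There is $\tau>0$ such that the following holds for all primes $p>1/\tau$. Suppose that $S\subset\Z/p\Z$ has $|S|\leq\alpha p+1$ and $E(S)\geq(\alpha^4+\delta)p^3$. Let $\mu\geq0$ have mean $1$, be supported on $S$, and satisfy $|\hat\mu(r)|\leq\tau$ for all $r\neq0$. Then $\|\mu\|_2^{-2}\leq\alpha-\Delta'$.
\end{lemma}
\begin{proof}
In this proof $o(1)$ refers to the limit $\tau\to0$, and is uniform in $p$, $S$ and $\mu$. Put $f:=1_S-|S|/p$ and $R:=\{r:|\hat f(r)|\geq\sqrt\tau\}$, and write
\[ V:=\sum_{r\in R}|\hat f(r)|^2,\qquad d:=\sum_{r\in R}|\hat f(r)|^4. \]
Parseval's identity gives $\sum_{r\in R}|\hat f(r)|\leq\tau^{-1/2}$ and $\|\hat f\|_4^4\leq d+\tau$. Since $\|\hat f\|_4^4=E(S)/p^3-(|S|/p)^4$, we have $d\geq\delta-o(1)$. The elements of $R$ come in pairs $\pm r$, so on $R$ we have $|\hat f|^2\leq V/2$ and $|\hat f|^4\leq d/2$. The first of these bounds implies that $V\geq\sqrt{2d}$.

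Let $g$ be a real function with $|\hat g|\ll|\hat f|1_R$. Then $\E g=0$ and $\E\mu g=O(\sqrt\tau)$. The Cauchy--Schwarz inequality gives $(\E\mu(1-g))^2\leq\|\mu\|_2^2\,\E1_S(1-g)^2$, whence
\begin{equation}\label{test}
\alpha-\|\mu\|_2^{-2}\geq2\E fg-\E1_Sg^2-o(1).
\end{equation}
We make two choices of $g$. If $\hat g=\hat f1_R$ then $\E fg=\E g^2=V$, so the left side of \eqref{test} is at least $V-o(1)\geq\sqrt{2\delta}-o(1)$.

Next take $\hat g=t\hat f|\hat f|^21_R$, with $0<t\ll1$. Then $\E fg=td$ and $\E g^2\leq t^2d^{3/2}/\sqrt2$. By the inequalities of H\"older and Young,
\[ |\E fg^2|\leq\|\hat f\|_4\|\hat g\|_{4/3}\|\hat g\|_1\leq(d+\tau)^{1/4}\cdot td^{3/4}\cdot t(dV)^{1/2}. \]
Hence $\E1_Sg^2\leq t^2d^{3/2}(\alpha/\sqrt2+\sqrt V)+o(1)$. Taking $t=d^{-1/2}(\alpha/\sqrt2+\sqrt V)^{-1}$, we see that the left side of \eqref{test} is also at least $\sqrt{2\delta}/(\alpha+\sqrt{2V})-o(1)$. One of the numbers $V$ and $\sqrt{2\delta}/(\alpha+\sqrt{2V})$ is at least $\Delta_1$, and the lemma follows.
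\end{proof}

\begin{proposition}\label{few}
Fix $0<\alpha<1$, $\tau>0$ and $0<\gamma<\gamma'\leq\frac12$. Suppose that, for a sequence of $X$ tending to infinity, we have sets $A\subset[X]$ with $|A|\geq X^{\gamma'}$ which meet at most $\alpha p+1$ classes modulo each odd prime $p\leq X^{1/2}$. Then there are subsets $B\subset A$ with $|B|\geq X^\gamma$ such that, along a subsequence, the weight of the primes $p\leq X^\gamma$ at which $B$ is $\tau$-biased tends to a limit $v$ satisfying
\begin{enumerate}
\item $v\leq\gamma/2$ if $\gamma\geq\beta(\alpha)$;
\item $v\leq\frac3{16}$ if $\alpha=\frac12$ and $\gamma\geq\frac38$;
\item $v=0$ if $\alpha=\frac12$ and $\gamma\geq\frac{11}{24}$.
\end{enumerate}
\end{proposition}

We deduce the theorems before proving this.

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}, given Proposition \ref{few}]
In Theorem \ref{main} we take $\alpha=\frac12$. By the large sieve we may assume that the asserted exponent is less than $\frac12$. If the assertion fails, there are fixed $\gamma<\gamma'\leq\frac12$, both larger than that exponent, and a sequence of examples with $|A|\geq X^{\gamma'}$. Fix $0<\Delta'<\Delta$. Take $\tau$ from Lemma \ref{local}, and then $B$ and $v$ from Proposition \ref{few}. In every case $\gamma>\beta(\alpha)$, so $v\leq\gamma/2$.

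At all odd $p\leq X^\gamma$ we have $\|\mu_{B,p}\|_2^{-2}\leq\alpha+1/p$. At the large unbiased primes we have $0<\|\mu_{B,p}\|_2^{-2}\leq\alpha-\Delta'$. Lemma \ref{larger} therefore gives
\[ \frac v\alpha+\frac{\gamma-v}{\alpha-\Delta'}\leq1. \]
It follows that $\gamma\leq\alpha$, and that
\begin{equation}\label{final}
\gamma\leq\alpha-\Delta'(1-v/\alpha).
\end{equation}
We now insert the bounds for $v$ and let $\Delta'\to\Delta$. Since $v\leq\alpha/2$, we get $\gamma\leq\alpha-\sqrt{\delta/2}$. This contradiction proves Theorem \ref{general}. In Theorem \ref{main} (i) we have $\gamma>\frac38$, so $v\leq\frac3{16}$, and \eqref{final} gives the contradiction $\gamma\leq\frac12-\frac58\sqrt{2\delta}$.

For Theorem \ref{main} (ii), put $z:=\sqrt{2\delta}$. Then $\Delta_1\leq2z$, and so
\[ \Delta_1=2z-(2\Delta_1)^{3/2}\geq2z-8z^{3/2}\geq c(\delta). \]
As $2z-8z^{3/2}\leq\frac1{54}$ for all $z>0$, we have $\gamma>\frac{11}{24}$. Thus $v=0$, and \eqref{final} gives the contradiction $\gamma\leq\frac12-c(\delta)$.
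\end{proof}

\begin{proof}[Proof of Theorem \ref{prog} \textup{(i)}, given Proposition \ref{few}]
By Lemma \ref{gap} with $\ell=\lfloor\eps p/2\rfloor$, every nonempty subset of $A$ is $\frac13\eps$-biased at every large prime $p\leq X^{1/2}$. If the bound failed, we could apply Proposition \ref{few} with $\alpha=1-\eps$, $\tau=\frac13\eps$ and $\gamma=\beta(\alpha)$. We would then have $v=\gamma$, contrary to part (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
There are three steps. We choose $B$ so that any bias is shared by almost all of its elements. The results of \S\ref{sec-power} then restrict the sums of the scales $\log p/\log X$ at which bias occurs. Finally we bound the measure of a set of scales obeying these restrictions.

\emph{Choice of $B$.} Put $\mathcal{E}(B):=\sum_{p\leq X^\gamma}\omega(p)\|\mu_{B,p}\|_2^2$. By Lemma \ref{larger}, $\mathcal{E}(B)\leq2$ whenever $B\subset A$ and $|B|\geq X^\gamma$. Among such sets, choose $B$ to maximise
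\[ \mathcal{E}(B)+(\log X)^{-1/2}\log|B|. \]
Comparison with $A$ shows that $|B|\geq X^{\gamma'-o(1)}$. Suppose that $B_1\subset B$ has $|B_1|=\lambda|B|$, where $1\ll\lambda\leq\frac12$, and let $B_2:=B\setminus B_1$. By maximality, $\mathcal{E}(B_i)\leq\mathcal{E}(B)+o(1)$ for $i=1,2$. On the other hand $\mu_{B,p}=\lambda\mu_{B_1,p}+(1-\lambda)\mu_{B_2,p}$, so
\[ \lambda\mathcal{E}(B_1)+(1-\lambda)\mathcal{E}(B_2)\geq\mathcal{E}(B)+\lambda\sum_{p\leq X^\gamma}\omega(p)\|\mu_{B_1,p}-\mu_{B,p}\|_2^2. \]
Every such $B_1$ therefore satisfies
\begin{equation}\label{regular}
\sum_{p\leq X^\gamma}\omega(p)\|\mu_{B_1,p}-\mu_{B,p}\|_2^2=o(1).
\end{equation}

\emph{The biased scales.} For each prime $p\leq X^\gamma$ at which $B$ is $\tau$-biased, place a mass $\omega(p)$ at the point $\log p/\log X$. Along a subsequence these measures converge weakly to a measure on $[0,\gamma]$, of total mass $v$, which is dominated by Lebesgue measure. Let $U$ be its support with $0$ removed, so that $v\leq|U|$. We claim that if $s=u_1+\dots+u_k$ with $u_i\in U$, repetitions being allowed, then
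\begin{equation}\label{sums}
m\gamma-(m-1)\max(s,1-s)<\alpha^m\qquad\text{for all }m\geq1.
\end{equation}

For each biased prime choose $\theta_p$ and $c_p$ with $c_p\hat\mu_B(\theta_p)\geq\tau$. Fix a small $\sigma>0$. The biased primes in $[X^{u_i-\sigma},X^{u_i+\sigma}]\cap[1,X^\gamma]$ have weight $\gg1$. Let $\pi_i$ be the normalised restriction of $\omega$ to them. Then $\pi_i(p)\ll1/p$ and $\E_BF_{\pi_i}\geq\tau$. If $B_1$ is as in \eqref{regular}, then
\[ |\E_{B_1}F_{\pi_i}-\E_BF_{\pi_i}|\leq\sum_p\pi_i(p)\|\mu_{B_1,p}-\mu_{B,p}\|_2=o(1). \]
So $|F_{\pi_i}|<\tau/2$ on only $o(|B|)$ elements of $B$, since otherwise we could choose $B_1$ among them. Remove these elements for each $i$ and apply Lemma \ref{sumsets}. We obtain $B'\subset B$ with $|B'|\geq X^{\gamma'-o(1)}$ and $|jB'|\leq X^{w+o(1)}$ for all fixed $j$, where $w=\max(s,1-s)+3k\sigma$.

Let $0<u<m\gamma'-(m-1)w$. Then $u<\frac12$, because $\gamma'\leq\frac12\leq w$. Apply Proposition \ref{power} to $B'$, taking $\psi_2=0$ and, for odd $p$, taking $\psi_p$ to be $(\alpha+1/p)^{-1/2}$ times the indicator of the classes met by $A$. The conclusion is that $u\alpha^{-m}\leq1$. Hence $m\gamma'-(m-1)w\leq\alpha^m$. Letting $\sigma\to0$ and using $\gamma<\gamma'$, we obtain \eqref{sums}.

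\emph{The measure of $U$.} If $\gamma\geq\beta(\alpha)$, then \eqref{sums} excludes $s=\frac12$. So for no $k\geq1$ do two elements of $U$ add up to $1/(2k)$. We deduce that
\begin{equation}\label{half}
|U\cap[0,x]|\leq x/2\qquad\text{for }0<x\leq\tfrac12.
\end{equation}
Indeed, put $k:=\lfloor1/(2x)\rfloor$ and $x':=1/(2k)-x$. Then $0\leq x'<1/(2k+2)<x$. Reflection in the midpoint of $[x',x]$ shows that $U$ fills at most half of that interval. If $x'>0$ we repeat this with $x'$ in place of $x$. The value of $k$ increases at each step, so the endpoints reach or tend to $0$. This proves \eqref{half}, and with it (i).

Now let $\alpha=\frac12$ and $\gamma\geq\frac38$. By \eqref{sums} with $m=2$, no sum of elements of $U$ lies in
\[ J:=[\tfrac54-2\gamma,\,2\gamma-\tfrac14]. \]
Doubling maps $[\frac14,\gamma-\frac18]$ into $J$, so $U$ misses this interval. Since $\gamma+\frac18\in J$, the reflection $u\mapsto\gamma+\frac18-u$ shows that $U$ meets $[\frac18,\frac14]\cup[\gamma-\frac18,\gamma]$ in measure at most $\frac18$. By \eqref{half} it meets $[0,\frac18]$ in measure at most $\frac1{16}$. This gives (ii).

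Finally, if $\gamma\geq\frac{11}{24}$ then $J\supset[\frac13,\frac23]$. Every $u\in(0,\frac12]$ has an integer multiple in that interval, so $U$ is empty. This gives (iii).
\end{proof}

\emph{Remarks.} (1) For $\alpha=\frac12$, Lemma \ref{local} is asymptotically sharp. Put each $x$ into $S$ independently with probability $\rho(x)=\frac12+b\cos(2\pi x/p)$, and take $\mu$ proportional to $1_S/\rho$. Up to errors that tend to $0$ in probability as $p\to\infty$, the set $S$ has density $\frac12$ and $\delta=b^4/8$, the nontrivial Fourier coefficients of $\mu$ vanish, and $\|\mu\|_2^{-2}=(\frac14-b^2)^{1/2}=\frac12-2\sqrt{2\delta}+O(\delta)$.

(2) Suppose only that $A$ meets at most $(\frac12-\eta)p$ classes modulo each large $p$. Form $S_p$ by adjoining the residues $1,2,3,\dots$ to these classes until there are $\frac12(p+1)$ of them. Lemma \ref{gap}, applied to the normalised indicator of the complement, gives $E(S_p)\geq(\frac1{16}+c\eta^3)p^3$ with $c>0$ absolute. A version of Theorem \ref{main} with $c(\delta)/\delta^{1/3}\to\infty$ would therefore improve Gallagher's exponent $\frac12-\eta$ for \emph{arbitrary} sets of residues, when $\eta$ is small. As far as we know this is open; see \cite{shao2}.

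(3) The polynomial $n^4+n^2$ takes $\frac38p+O(1)$ values modulo $p$, because $y$ and $-1-y$ are both squares for $\frac14p+O(1)$ residues $y$. For odd $p$ it never takes more than $\frac12(p+1)$ values. Use the construction in (2) for large $p$, and the bound $E(S_p)\geq|S_p|^4/p>p^3/16$ for small $p$. We see that for some $\delta>0$ there are sets of size $\gg X^{1/4}$ satisfying the hypotheses of Theorem \ref{main}.

\section{Sieving with a single Fourier coefficient}\label{sec-amplify}

It remains to prove Theorem \ref{onecoeff}. Theorem \ref{prog} (ii) follows from it, since the sets there are $\frac13\eps$-biased at all large $p\leq X^{1/2}$.

A direct appeal to Proposition \ref{power} would need $m$ of order at least $\eps^{-2}$, and would save only a power of $\eps$. However, the gain in that proposition is exponential in $m$. A bias of constant size at a proportion $\eps^{O(1)}$ of the primes needs only $m\approx\log(1/\eps)$, and the following lemma lets us reach that situation.

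Passing to a dense part of the large spectrum is in the spirit of Bloom \cite{bloom}, and the first step of the proof is Shkredov's energy bound \cite{shkredov}. The conditioning that follows is of the kind used in entropy proofs of de Finetti's theorem. In this section, functions on $\Z/M\Z$ carry counting norms, and $\hat\nu(\xi):=\sum_y\nu(y)e(\xi y/M)$. Put $\eps_0:=4^{-50}$.

\begin{lemma}\label{amplify}
Fix an integer $k\geq1$ and reals $b,\eta>0$ and $0<\eps\leq\eps_0$, and let $M$ tend to infinity. Let $\pi$ and $\nu$ be probability measures on $\Z/M\Z$, with $\pi$ symmetric, such that
\[ \|\pi^{*k}\|_\infty\ll M^{-b},\qquad\|\nu\|_\infty\ll M^{b+\eta-1},\qquad|\hat\nu|\geq\eps\text{ on the support of }\pi. \]
Then there are a symmetric set $\Gamma$ and a probability measure $\nu'$ such that
\[ \pi(\Gamma)\geq\eps^{300},\qquad\|\nu'\|_\infty\ll M^{b+10^4\eta-1},\qquad|\hat\nu'|\geq\eps^{0.98}\text{ on }\Gamma. \]
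\end{lemma}
\begin{proof}
Write $g:=\log(1/\eps)$ and $r_i:=\pi^{*i}$, with $r_0$ the unit mass at $0$. Choose $\rho\asymp M^{-b}$ with $\|r_k\|_\infty\leq\rho$, so that $r_i\leq\rho$ for all $i\geq k$. Let $j$ be a multiple of $8$ with $jg=(100+o(1))\eta\log M$.

Choose unimodular $c_\xi$ so that $F(y):=\sum_\xi\pi(\xi)c_\xi e(\xi y/M)$ satisfies $\sum_y\nu(y)F(y)\geq\eps$. Expanding $|F|^j$, and using the symmetry of $\pi$ and then H\"older's inequality, we get
\begin{equation}\label{return}
r_j(0)\geq\frac1M\sum_y|F(y)|^j\geq\frac{\eps^j}{M\|\nu\|_\infty}\geq\rho e^{-1.02jg}.
\end{equation}

\emph{A conditioned walk.} Let $(T_1,\dots,T_j)$ have law $\pi^{\otimes j}$ conditioned on $T_1+\dots+T_j=0$. This sequence is exchangeable. Put
\[ S_i:=T_1+\dots+T_i,\qquad a_i:=-\E\log r_i(S_i),\qquad\kappa_i:=a_i-a_{i-1}. \]
Given $T_{i+1},\dots,T_j$, the law of $T_1$ is $t\mapsto\pi(t)r_{i-1}(S_i-t)/r_i(S_i)$. By exchangeability, the expected Kullback--Leibler divergence of this law from $\pi$ is $\kappa_i$. Further conditioning can only increase the expected divergence, so $\kappa_1\geq\dots\geq\kappa_j\geq0$. Since $a_k\geq\log(1/\rho)$, the bound \eqref{return} gives
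\begin{equation}\label{budget}
\sum_{k<i\leq j}\kappa_i\leq a_j-\log(1/\rho)\leq1.02jg.
\end{equation}

We claim that there are $m,m'\geq1$ for which $\ell:=m+m'-1$ lies in $[j/4-1,j]$ and
\begin{equation}\label{split}
\tfrac12(\kappa_m+\kappa_{m'})-\kappa_\ell\leq0.92g.
\end{equation}
Suppose not, and write $q:=0.92g$. Taking $m=m'=j/2$, $j/4$ and $j/8$ in turn, and using monotonicity, we get $\kappa_{j/2}\geq q$, $\kappa_{j/4}\geq2q$ and $\kappa_{j/8}\geq3q$. Taking $m'=j+1-m$, we see that $\kappa_m$ has average at least $q$ over $j/4<m\leq3j/4$. Therefore
\[ \sum_{k<i\leq j}\kappa_i\geq3q\Big(\frac j8-k\Big)+2q\cdot\frac j8+q\cdot\frac j2=(1.035-o(1))jg, \]
contrary to \eqref{budget}. Fix $m,m',\ell$ as in \eqref{split}. By \eqref{budget} and monotonicity, $\kappa_\ell\leq5g$.

\emph{Two functions with a large overlap.} For $s$ with $r_\ell(s)>0$, define
\[ u_s(x):=\Big(\frac{r_{m-1}(x)r_{m'}(s-x)}{r_\ell(s)}\Big)^{1/2},\qquad v_s(x):=\Big(\frac{r_m(x)r_{m'-1}(s-x)}{r_\ell(s)}\Big)^{1/2}. \]
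Both have $\ell^2$-norm $1$, and by the Cauchy--Schwarz inequality both have $\ell^1$-norm at most $r_\ell(s)^{-1/2}$. Put $\Phi_s(t):=\sum_xu_s(x)v_s(x+t)$, which lies in $[0,1]$.

Given $S_\ell=s$ and $T_m=t$, the variable $S_{m-1}$ takes the value $x$ with probability $r_{m-1}(x)r_{m'-1}(s-t-x)/r_{\ell-1}(s-t)$. Hence $\Phi_{S_\ell}(T_m)$ is the conditional expectation, given $S_\ell$ and $T_m$, of
\[ \frac{r_{\ell-1}(S_\ell-T_m)}{r_\ell(S_\ell)}\bigg(\frac{r_m(S_m)}{r_{m-1}(S_{m-1})}\cdot\frac{r_{m'}(S_\ell-S_{m-1})}{r_{m'-1}(S_\ell-S_m)}\bigg)^{1/2}. \]
Jensen's inequality, exchangeability and \eqref{split} now give
\[ \E\log\Phi_{S_\ell}(T_m)\geq\kappa_\ell-\tfrac12(\kappa_m+\kappa_{m'})\geq-0.92g. \]
By Markov's inequality, $\Phi_{S_\ell}(T_m)\geq\eps^{0.96}$ with probability at least $\frac1{24}$. The variable $\log(\rho/r_\ell(S_\ell))$ is nonnegative, and by \eqref{budget} its mean is at most $1.02jg$. It therefore exceeds $50jg$ with probability less than $\frac1{48}$. So the law $\mathbf{P}$ of $(S_\ell,T_m)$ gives mass at least $\frac1{48}$ to
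\[ \Omega:=\{(s,t):r_\ell(s)\geq\rho e^{-50jg},\ \Phi_s(t)\geq\eps^{0.96}\}. \]

Let $\mathbf{Q}$ be the product of the law of $S_\ell$ with $\pi$. The divergence of $\mathbf{P}$ from $\mathbf{Q}$ is $\kappa_\ell\leq5g$. By the log-sum inequality it is also at least $\mathbf{P}(\Omega)\log(1/\mathbf{Q}(\Omega))-\log2$. Thus $\mathbf{Q}(\Omega)\geq\eps^{300}$. We may therefore fix $s$ with $r_\ell(s)\geq\rho e^{-50jg}$ such that $\Gamma_0:=\{t:\Phi_s(t)\geq\eps^{0.96}\}$ has $\pi(\Gamma_0)\geq\eps^{300}$.

\emph{The new measure.} Put $f:=u_s+v_s$, so that $2\leq\|f\|_2^2\leq4$, and define
\[ \nu'(y):=\frac{|\hat f(y)|^2}{M\|f\|_2^2}. \]
This is a probability measure, and
\[ \|\nu'\|_\infty\leq\frac{\|f\|_1^2}{2M}\leq\frac2{Mr_\ell(s)}\ll M^{b+10^4\eta-1}. \]
For $t\in\Gamma_0$ we have
\[ \hat\nu'(\pm t)=\|f\|_2^{-2}\sum_xf(x)f(x+t)\geq\tfrac14\Phi_s(t)\geq\tfrac14\eps^{0.96}\geq\eps^{0.98}. \]
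The lemma follows with $\Gamma:=\Gamma_0\cup(-\Gamma_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onecoeff}]
Put $\eta:=c/\log^C(3/\eps)$, where $c\leq\frac1{72}$ and $C$ will be chosen at the end. Suppose that $|A|\geq X^{1/2-\eta}$ for a sequence of $X$ tending to infinity. Let $\PP$ be the set of primes in $[X^{1/8-\eta},X^{1/8}]$, so that $\omega(\PP)=\eta+o(1)$.

Write $\theta_p:=a_p/p$ and $M:=\lceil8X/\eps\rceil$, and let $\xi_p\in\Z/M\Z$ be the class of an integer nearest to $M\theta_p$. Then
\begin{equation}\label{round}
|e(x\theta_p)-e(x\xi_p/M)|\leq4|x|/M\qquad(x\in\Z).
\end{equation}
The elements $\pm\xi_p$ with $p\in\PP$ are distinct. Let $\pi$ be the probability measure giving each of $\pm\xi_p$ a mass proportional to $\omega(p)$. Its atoms have size $O(X^{-1/8+\eta})$. If eight of these elements add up to $0$, then the corresponding sum of eight terms $\pm\theta_p$ is within $4/M<1/X$ of an integer. Its denominator is at most $X$, so it is an integer, and its terms must cancel in pairs. As $\pi$ is symmetric, it follows that
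\[ \|\pi^{*8}\|_\infty=\pi^{*8}(0)\ll M^{-b},\qquad\text{where }b:=\tfrac12-4\eta. \]
Let $\nu$ be the image of $\mu_A$ in $\Z/M\Z$. Then $\|\nu\|_\infty\ll M^{b+5\eta-1}$, and $|\hat\nu(\pm\xi_p)|\geq\eps/2$ by \eqref{round}.

Apply Lemma \ref{amplify} repeatedly, until the lower bound for the Fourier coefficients exceeds $\eps_0$. After each step replace $\pi$ by its normalised restriction to $\Gamma$, which increases $\pi^{*8}$ by at most a fixed factor. Each step multiplies the logarithm of the lower bound by $0.98$. So if there are $n$ steps, then $L:=10^{4n}\leq C_1\log^{C_1}(3/\eps)$ for an absolute constant $C_1$. We finish with a set $\PP'\subset\PP$ and a probability measure $\nu'$ such that
\[ \omega(\PP')\geq(\eps/2)^{15000}\omega(\PP),\qquad\|\nu'\|_\infty\ll X^{-1/2+5L\eta},\qquad|\hat\nu'(\xi_p)|\geq\eps_0\quad(p\in\PP'). \]

Let $\pi'$ be the normalised restriction of $\omega$ to $\PP'$. For suitable unimodular $c_p$, the function $\re\sum_p\pi'(p)c_pe(y\xi_p/M)$ has $\nu'$-mean at least $\eps_0$. It is therefore at least $\eps_0/2$ on a set of $\nu'$-measure at least $\eps_0/2$, and such a set has $\gg X^{1/2-5L\eta}$ elements. A positive proportion of them lie in one interval of length $\eps_0M/16$. Translate this interval so that it starts at $0$, adjust the $c_p$ accordingly, and use \eqref{round}. We obtain a set $B$ of integers in $[0,M]$ with
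\[ |B|\gg X^{1/2-5L\eta},\qquad\re F_{\pi'}(x)\geq t:=\eps_0/4\quad\text{for all }x\in B. \]
Lemma \ref{sumsets}, with $k=4$, $u_i=\frac18$, $\pi_i=\pi'$ and $\sigma=\eta$, gives $B'\subset B$ with $|B'|\geq X^{1/2-5L\eta-o(1)}$ and $|jB'|\leq X^{1/2+12\eta+o(1)}$ for every fixed $j$.

Put $\psi_p(x):=(1+t^2/2)^{-1/2}\big(1+t\re(c_pe(x\theta_p))\big)$ for $p\in\PP'$, and $\psi_p:=0$ for other $p$. These functions are nonnegative and bounded, and $\|\psi_p\|_2\leq1$. By Jensen's inequality,
\[ \sum_{p\leq X^{1/8}}\omega(p)(\E_{B'}\psi_p)^{2m}\geq\omega(\PP')\frac{(1+t^2)^{2m}}{(1+t^2/2)^m}\geq\omega(\PP')(1+t^2)^m. \]
Since $t$ is absolute, the right side is at least $2$ for $m:=\lceil C_2\log(3/(\eps\eta))\rceil$, where $C_2$ is a large absolute constant. This contradicts Proposition \ref{power}, provided that
\[ m(\tfrac12-5L\eta)-(m-1)(\tfrac12+12\eta)>\tfrac18. \]
It suffices to have $17mL\eta\leq\frac14$. That holds for all $0<\eps<1$ if we take $C=C_1+2$ and then choose $c$ sufficiently small.
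\end{proof}

\begin{thebibliography}{99}

\bibitem{bloom} T.~F. Bloom, \emph{A quantitative improvement for Roth's theorem on arithmetic progressions}, J. London Math. Soc. (2) \textbf{93} (2016), 643--663.

\bibitem{cmpy} E.~Croot, J.~Mao, C.~Pohoata and C.~H. Yip, \emph{A sharp inverse theorem for the quadratic large sieve}, arXiv:2607.15311.

\bibitem{cmy} E.~Croot, J.~Mao and C.~H. Yip, \emph{An inverse theorem on sets with rich additive structure modulo primes}, arXiv:2510.08862.

\bibitem{gallagher} P.~X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{gh} B.~Green and A.~J. Harper, \emph{Inverse questions for the large sieve}, Geom. Funct. Anal. \textbf{24} (2014), 1167--1203; arXiv:1311.6176.

\bibitem{hanson} B.~Hanson, \emph{Additive correlation and the inverse problem for the large sieve}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 211--217.

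\bibitem{hv} H.~A. Helfgott and A.~Venkatesh, \emph{How small must ill-distributed sets be?}, in Analytic Number Theory: Essays in Honour of Klaus Roth, Cambridge Univ. Press, 2009, 224--234.

\bibitem{mv} H.~L. Montgomery and R.~C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

\bibitem{openai} OpenAI, \emph{The additive indecomposability of the primes}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{shao2} X.~Shao, \emph{Polynomial values modulo primes on average and sharpness of the larger sieve}, Algebra Number Theory \textbf{9} (2015), 2325--2346.

\bibitem{shao} X.~Shao, \emph{On an inverse ternary Goldbach problem}, Amer. J. Math. \textbf{138} (2016), 1167--1191.

\bibitem{shkredov} I.~D. Shkredov, \emph{On sets of large trigonometric sums}, Izv. Math. \textbf{72} (2008), 149--168.

\bibitem{tv} T.~Tao and V.~H. Vu, \emph{Additive Combinatorics}, Cambridge Univ. Press, 2006.

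\end{thebibliography}

\end{document}
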